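\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ekr}{Erd\H{o}s--Ko--Rado theorem}

\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the Keevash--Mubayi simplex-cluster conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Feng recently proved the following conjecture of Keevash and Mubayi:
if $k>d\ge2$ and $n\ge k(d+1)/d$, then a family of $k$-subsets of $[n]$ with
no $d$-simplex-cluster has at most $\binom{n-1}{k-1}$ members, with equality
only for a full star. We give a short direct proof. We assign a weight to
subsets of each member and average over random partitions of a random member.
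The bound is proved from first principles, and the only result quoted for the
equality case is the Erd\H{o}s--Ko--Rado theorem. In particular, we obtain a
short proof of the Erd\H{o}s--Chv\'atal simplex conjecture.
\end{abstract}

\section{Introduction}

A \emph{$d$-simplex} is a collection of $d+1$ distinct sets with empty
intersection, any $d$ of which have a common point. A \emph{$d$-cluster} is a
collection of $d+1$ distinct $k$-sets with empty intersection and with union
of size at most $2k$. A collection that is both is a
\emph{$d$-simplex-cluster}. A \emph{full star} is the family of all $k$-subsets
of $[n]=\{1,\dots,n\}$ that contain a fixed point. We give a new proof of the
following theorem, which settles a conjecture of Keevash and Mubayi~\cite{KM}.

\begin{theorem}[Wu and Feng~\cite{WF}]\label{thm:main}
Let $k>d\ge2$ and $n\ge k(d+1)/d$. If $\F\subseteq\binom{[n]}k$ contains no
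$d$-simplex-cluster, then $|\F|\le\binom{n-1}{k-1}$, with equality if and only
if $\F$ is a full star.
\end{theorem}

\paragraph{Previous results.}
Theorem~\ref{thm:main} contains two older conjectures. The
Erd\H{o}s--Chv\'atal conjecture is the same statement with all $d$-simplices
forbidden. Its bound was proved by Chv\'atal~\cite{Ch} for $k=d+1$, by
Frankl~\cite{Fr} for $n<kd/(d-1)$, by Frankl and F\"uredi~\cite{FF} for
$n>n_0(k)$, by Mubayi and Verstra\"ete~\cite{MV} for $d=2$, and by Keller and
Lifshitz~\cite{KL} for $n>n_0(d)$. Huang~\cite{Hu} recently completed the
proof, building on \cite{Ch,Cu,MV}. Mubayi's conjecture~\cite{Mu}, in which
all $d$-clusters are forbidden, was proved by Currier~\cite{CuCl}.

For simplex-clusters, Lifshitz~\cite{Li} treated $k>\zeta n$ with
$n\ge n_0(d,\zeta)$, and Currier~\cite{Cu} treated $d\ge3$ with
$n\ge2k-d+2$. To our knowledge, the only previous proof of the full theorem is
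that of Wu and Feng~\cite{WF}. It quotes the theorems of Mubayi--Verstra\"ete
and of Currier for two ranges of the parameters. It covers the rest by a
refined cycle method for $d=2$, a local count with two exceptional cases for
$n=2k-d+1$, and a spectral induction on $d$ for $n\le2k-d$.

\paragraph{What is new.}
Our contribution is the proof. We define a weight $w(A,S)\in[0,1]$ that
measures how hard it is to exchange a subset $S$ of a member $A$ for points
outside $A$ while staying in $\F$. We then show two things.
\begin{itemize}
\item In any family of size at least $\binom{n-1}{k-1}$, an $s$-subset of a
member has average weight at most $s/k$, and strictly less if the family is
larger (Lemma~\ref{lem:average}).
\item If there is no $d$-simplex-cluster, then every partition of a member into
blocks of suitable sizes has total weight at least $1$
(Lemma~\ref{lem:partition}).
\end{itemize}
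The block sizes sum to $k$, so the bound follows. The proof uses no induction
on the parameters, no cycle method, and no earlier theorem on simplices or
clusters. The only result we quote is the following classical one
(see \cite{EKR,GM}). It is used once, in the analysis of equality.

\begin{ekr}
If $n>2r\ge2$, then a family of pairwise intersecting $r$-subsets of $[n]$ has
at most $\binom{n-1}{r-1}$ members, with equality only if it consists of all
$r$-sets containing a fixed point.
\end{ekr}

\paragraph{Ideas taken from earlier work.}
Configurations obtained by partitioning one member and exchanging each block
appear in the work of F\"uredi and \"Ozkahya~\cite{FO}. Currier~\cite{Cu} builds
simplex-clusters in this way, with block sizes $1,\dots,1,k-d$, and our weight
extends the weights that he gives to single points. Lemma~\ref{lem:kneser} is a
degree-by-degree form of Hoffman's ratio bound (see~\cite{Ha}) for the Kneser
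graph. Keeping only its terms with $p(S)=0$ gives the inequality of
Borg~\cite{Bo} and Borg--Leader~\cite{BL} used in \cite{Cu,Hu,WF}. Wu and Feng
also use the least eigenvalue of the Kneser graph, in their induction.
Huang~\cite{Hu} averages over partitions of the ground set, and two devices in
our equality analysis also appear in his paper: applying the
Erd\H{o}s--Ko--Rado theorem to the complements of the non-members, and
identifying a star by single exchanges.

\section{An inequality for the Kneser graph}

\begin{lemma}\label{lem:kneser}
Let $1\le s\le r$ and $\lambda=s/r$. Let $X$ be a set of size $r+s$, let
$V=\binom Xs$, and let $H\subseteq V$. For $S\in H$, let $p(S)$ be the
proportion of the $\binom rs$ sets in $\binom{X\setminus S}{s}$ that belong to
$H$. Then
\[
 \sum_{S\in H}\frac{1-p(S)}{\lambda+p(S)}\le|V\setminus H|.
\]
\end{lemma}

\begin{proof}
Let $M$ be the symmetric $V\times V$ matrix with $M_{ST}=1/\binom rs$ if
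$S\cap T=\emptyset$, and $M_{ST}=0$ otherwise. It is well known~\cite{Lo} that
$L=M+\lambda I$ is positive semidefinite; we include the argument. For
$J\subseteq X$ with $|J|=j\le s$, let $e_J\in\mathbb R^V$ be the indicator of
$\{S:J\subseteq S\}$, and put $c_j=\binom sj/\binom rj$. Then $(Me_J)(S)$ equals
$c_j$ if $S\cap J=\emptyset$, and $0$ otherwise. By inclusion--exclusion,
\[
 Me_J=c_j\sum_{K\subseteq J}(-1)^{|K|}e_K .
\]
So the spaces $U_j=\operatorname{span}\{e_J:|J|\le j\}$ are invariant under
$M$, and $M$ acts on $U_j/U_{j-1}$ as the scalar $(-1)^jc_j$ (here $U_{-1}=0$).
As $U_s=\mathbb R^V$, every eigenvalue of $M$ is one of these scalars. They are
all at least $-\lambda$, since $\lambda=c_1\ge c_2\ge\dots\ge c_s>0$.

Now put $z_S=(1+\lambda)/(\lambda+p(S))$ for $S\in H$ and $z_S=0$ for
$S\notin H$, and let $Z=\sum_S z_S$. Since $z_Sz_T\le(z_S^2+z_T^2)/2$ and
$\sum_{T\in H}M_{ST}=p(S)$,
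\[
 z^{\top}Lz\le\sum_{S\in H}\bigl(p(S)+\lambda\bigr)z_S^2=(1+\lambda)Z .
\]
The all-ones vector satisfies $L\one=(1+\lambda)\one$, so
\[
 0\le(\one-z)^{\top}L(\one-z)
  =(1+\lambda)\bigl(|V|-2Z\bigr)+z^{\top}Lz
  \le(1+\lambda)\bigl(|V|-Z\bigr).
\]
Hence $\sum_{S\in H}(z_S-1)\le|V|-|H|$, which is the assertion.
\end{proof}

\section{The bound}

From now on $\F$ is a nonempty family as in Theorem~\ref{thm:main}. We write
$\N=\binom{[n]}k\setminus\F$ and $r=n-k$. The hypotheses say that
\[
 3\le d+1\le k\le dr,
\]
and in particular $r\ge2$.

Let $A\in\F$, and let $S\subseteq A$ have size $s$, where $1\le s\le r$. A
\emph{replacement} for $S$ in $A$ is an $s$-set $T\subseteq[n]\setminus A$ such
that $(A\setminus S)\cup T\in\F$. Let $p=p(A,S)$ be the number of replacements
divided by $\binom rs$. The \emph{weight} of $S$ in $A$ is
\[
 w(A,S)=\frac{s(1-p)}{s+rp}.
\]
It is a strictly decreasing function of $p\in[0,1]$, and
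\begin{equation}\label{eq:values}
 w=1\ \text{ at } p=0,\qquad
 w=\frac{r-s}{2r}\ \text{ at } p=\frac sr,\qquad
 w=0\ \text{ at } p=1.
\end{equation}
For example, in a full star the weight of $S$ is $1$ if $S$ contains the
centre, and $0$ otherwise. Let $\bar w_s$ be the average of $w(A,S)$ over all
pairs with $A\in\F$ and $S\in\binom As$.

\begin{lemma}\label{lem:average}
For $1\le s\le\min(k,r)$ we have
$\displaystyle \bar w_s\le\frac sr\cdot\frac{|\N|}{|\F|}$.
\end{lemma}

\begin{proof}
Fix a $(k-s)$-set $D\subseteq[n]$, and apply Lemma~\ref{lem:kneser} to
$X=[n]\setminus D$ and $H=\{S\in\binom Xs:D\cup S\in\F\}$. Here
$p(S)=p(D\cup S,S)$, so multiplying the conclusion by $\lambda=s/r$ gives
\[
 \sum_{A\in\F,\ A\supseteq D}w(A,A\setminus D)
 \le\frac sr\,\bigl|\{B\in\N:B\supseteq D\}\bigr|.
\]
Summing over $D$ gives $\binom ks|\F|\,\bar w_s\le\frac sr\binom ks|\N|$.
\end{proof}

We now fix integers $s_1,\dots,s_m\in\{1,\dots,r\}$ with sum $k$, as follows.
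\begin{description}
\item[Case I: $k>(d-1)r$.] Take $m=d$, $s_1=\dots=s_{d-1}=r$ and
$s_d=k-(d-1)r$.
\item[Case II: $k\le(d-1)r$.] Take $m=d+1$, $s_1=s_2=1$, and any
$s_3,\dots,s_{d+1}\in\{1,\dots,r\}$ with sum $k-2$. This is possible because
$d-1\le k-2\le(d-1)r$.
\end{description}
A \emph{partition} of $A\in\F$ will always mean an ordered partition
$(S_1,\dots,S_m)$ of $A$ with $|S_i|=s_i$ for all $i$. Its \emph{total weight}
is $\sum_i w(A,S_i)$.

\begin{lemma}\label{lem:partition}
Every partition of a member $A\in\F$ has total weight at least $1$. Moreover,
if every block has a replacement, then we are in Case~II and some point
$y\notin A$ lies in every replacement of every block.
\end{lemma}

\begin{proof}
A block with no replacement has weight $1$, so we may assume that each $S_i$
has a replacement $T_i$. Put $B_i=(A\setminus S_i)\cup T_i$. The sets
$A,B_1,\dots,B_m$ are distinct members of $\F$, and their union has size at
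most $k+\sum_i s_i=2k$. Also
\begin{equation}\label{eq:intersections}
 \bigcap_{i}B_i=\bigcap_{i}T_i\subseteq[n]\setminus A,
 \qquad\text{and}\qquad
 \bigcap_{i\ne j}B_i\supseteq S_j\ne\emptyset\quad\text{for each }j.
\end{equation}

In Case~I we have $dr<n$, so any $d$ sets of size $k=n-r$ in $[n]$ have a
common point. By \eqref{eq:intersections}, the sets $A,B_1,\dots,B_d$ have
none. They therefore form a $d$-simplex-cluster, a contradiction.

In Case~II, the sets $B_1,\dots,B_{d+1}$ do not form a $d$-simplex-cluster, so
\eqref{eq:intersections} gives $\bigcap_iT_i\ne\emptyset$. This holds for
\emph{every} choice of replacements. Fix one choice. As $s_1=s_2=1$, we have
$T_1=T_2=\{y\}$ for some $y\notin A$. If we change a single $T_i$ to another
replacement for $S_i$, then at least one of $T_1,T_2$ is still $\{y\}$, so the
new replacement contains $y$. Thus every replacement of every block contains
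$y$, and hence $p(A,S_i)\le s_i/r$ for all $i$. By \eqref{eq:values},
\[
 \sum_{i=1}^{d+1}w(A,S_i)\ge\sum_{i=1}^{d+1}\frac{r-s_i}{2r}
 =\frac{(d+1)r-k}{2r}\ge1.\qedhere
\]
\end{proof}

Choose $A\in\F$, and then a partition of $A$, uniformly at random. Each $S_i$
is a uniformly random $s_i$-subset of $A$. So Lemmas~\ref{lem:partition}
and~\ref{lem:average} give
\begin{equation}\label{eq:chain}
 1\le\mathbb E\sum_{i=1}^m w(A,S_i)=\sum_{i=1}^m\bar w_{s_i}
 \le\frac kr\cdot\frac{|\N|}{|\F|}.
\end{equation}
Thus $r|\F|\le k\bigl(\binom nk-|\F|\bigr)$, that is,
$|\F|\le\frac kn\binom nk=\binom{n-1}{k-1}$. This proves the bound in
Theorem~\ref{thm:main}.

\section{Equality}

A full star has $\binom{n-1}{k-1}$ members and contains no
$d$-simplex-cluster. Conversely, suppose that $|\F|=\binom{n-1}{k-1}$. Then
$|\N|/|\F|=r/k$, and equality holds throughout \eqref{eq:chain}. Hence
\begin{enumerate}
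\item[(a)] every partition of every member has total weight exactly $1$;
\item[(b)] equality holds in Lemma~\ref{lem:average} for $s=s_1$.
\end{enumerate}

\subsection*{Case I}

Here $s_1=r$ and $k>r$. Call two $k$-sets \emph{adjacent} if their union is
$[n]$. Each $k$-set $A$ has exactly $\binom kr$ neighbours, namely the sets
$[n]\setminus S$ with $S\in\binom Ar$. For $A\in\F$, the weight $w(A,S)$ is $1$
if the neighbour $[n]\setminus S$ lies in $\N$, and $0$ otherwise. So (b) says
that there are $\binom kr|\N|$ adjacent pairs in $\F\times\N$. Hence no two
sets of $\N$ are adjacent. Their complements are therefore pairwise
intersecting $r$-sets, and there are $\binom{n-1}k=\binom{n-1}{r-1}$ of them.
As $n>2r$, the Erd\H{o}s--Ko--Rado theorem shows that they are exactly the
$r$-sets containing some point $x$. So $\F$ is the full star with centre $x$.

\subsection*{Case II}

Here $s_1=s_2=1$. We identify points with singletons and write $A-a+y$ for
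$(A\setminus\{a\})\cup\{y\}$. Call a point $a$ of a member $A$ \emph{free} if
every point outside $A$ is a replacement for it, and \emph{stuck} if none is.
These conditions mean $w(A,a)=0$ and $w(A,a)=1$, respectively. Call $A$
\emph{regular} if each of its points is free or stuck. Any two points of $A$
are the first two blocks of some partition, so by (a) each member has at most
one stuck point.

\medskip\noindent
\emph{Step 1. If a member $A$ is not regular, then all its points have the same
unique replacement.}

Take $a\in A$ with $0<w(A,a)<1$. Given another point $b\in A$, take a partition
with $S_1=\{a\}$ and $S_2=\{b\}$. By (a) no block has weight $1$, so every
block has a replacement. By Lemma~\ref{lem:partition}, $a$ and $b$ have the
same unique replacement. This proves Step~1. Since $r\ge2$, it follows that a
member with a free point is regular.

\medskip\noindent
\emph{Step 2. Some member is regular.}

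Suppose not. By Step~1 and \eqref{eq:values} we have $\bar w_1=(r-1)/(2r)$,
while (b) gives $\bar w_1=1/k$. Hence $(k-2)(r-1)=2$, so $k\in\{3,4\}$, $n=6$
and $|\F|=10$. Step~1 also shows that every $(k-1)$-set lies in at most two
members, and that every member lies in a $(k+1)$-set all of whose $k$-subsets
are members. As $|\F|>k+1$, there are two distinct such $(k+1)$-sets $Q,Q'$,
and $|Q\cap Q'|\ge2(k+1)-6\ge k-1$. Take a $(k-1)$-set $E\subseteq Q\cap Q'$.
Then $E\cup\{q\}\in\F$ for every $q\in(Q\cup Q')\setminus E$. There are at
least three such points $q$, a contradiction.

\medskip\noindent
\emph{Step 3. The family $\F$ is a full star.}

If $a$ is free in a member $A$ and $y\notin A$, then $A-a+y$ is a member in
which $y$ is free, so it is regular. If no regular member had a stuck point,
then repeated exchanges, starting from the member given by Step~2, would show
that every $k$-set lies in $\F$. This is false, so some regular member $A$ has
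a stuck point $x$. All other points of $A$ are free.

Let $a\in A\setminus\{x\}$ and $y\notin A$. Then $A'=A-a+y$ is a regular
member. The point $x$ is not free in $A'$, because $A'-x+a=A-x+y\notin\F$. So
$A'$ is again a regular member with stuck point $x$. Every $k$-set containing
$x$ can be reached from $A$ by such exchanges. Hence $\F$ contains the full
star with centre $x$. The two families have the same size, so they are equal.
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
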